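# A Short Proof of the Minimax Rates for Manifold, Tangent Space and Curvature Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aamari and Levrard gave upper and lower bounds for estimating a $\mathcal C^k$ submanifold of $\mathbb R^D$, its tangent spaces and its second fundamental form from a noisy sample. We give a short, elementary proof of all six bounds, for the same model and the same local polynomial estimator, with constants independent of $D$. The upper bounds follow from counting sample points in balls. The lower bounds, with or without noise, follow from a single coupling.

## 1. Introduction

Suppose that $n$ points are drawn on or near an unknown $d$-dimensional submanifold $M\subset\mathbb R^D$. How well they determine $M$ and its derivatives depends on the smoothness of $M$. For $\mathcal C^2$ submanifolds with reach bounded below, the noise-free Hausdorff rate was found by Genovese et al. [9] and made sharp by Kim and Zhou [12]. Cazals and Pouget [6] showed how polynomial fitting exploits higher smoothness. Aamari and Levrard [1] then obtained minimax bounds at every order of smoothness $k$, for the submanifold, its tangent spaces and its curvature.

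The proof in [1] is long. For the upper bounds, it controls an empirical process indexed by polynomials, using the Talagrand–Bousquet inequality, symmetrization and Slepian's lemma. It also needs estimates on the exponential map and on higher derivatives of inverse maps. For the lower bounds, it uses four families of hypotheses, volume computations for tubes, Le Cam's lemma and a conditional form of Assouad's lemma.

Later work on local polynomial manifold estimators builds on or adapts this analysis [2, 4, 7, 13], or studies another estimator under another noise model [3]. We know of no other proof of the six bounds.

### 1.1. Overview of the Main Results

We reprove Theorems 2–7 of [1], which are Theorems 1–6 below. Let $i=0,1,2$ stand for the submanifold, the tangent spaces and the second fundamental form, and let $\sigma$ be the noise level. The minimax risk $R_i$ satisfies

$$
n^{-\frac{k-i}{d}}\vee\Big(\frac\sigma n\Big)^{\frac{k-i}{k+d}}\ \lesssim\ R_i\ \lesssim\ h^{k-i}\vee\sigma h^{-i},\qquad h\asymp\Big(\frac{\log n}{n}\Big)^{1/d},
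$$

where the upper bound for $i=2$ requires $k\ge3$. The two sides agree up to logarithmic factors when $\sigma\lesssim n^{-k/d}$. Three observations shorten the proof.

1. A polynomial of bounded degree stays above half of its maximum on a ball of fixed relative radius. If every such ball contains its share of the sample, a small least squares residual is therefore uniformly small. This replaces the empirical process.
2. A bump with two random coefficients can be reflected so that its height at $X_1$ is unchanged while its slope, or its curvature, changes sign. The reflection preserves the law of the coefficients. This replaces the conditional Assouad lemma and the mixture densities.
3. Noise can carry a point of a bump back to the flat surface underneath. A rare long jump in the opposite direction makes this noise centered. This replaces the tube volumes.

The model, the estimator and the plan of bounding the coefficients of a residual polynomial come from [1]. So does the use of bumps of random height on a flat piece; earlier bump constructions appear in [9, 12]. Observation 1 is the norming set argument of scattered data approximation [11, 15]; see [14] for moving least squares with random designs. Changing one bump at a time is the idea behind Assouad's lemma [16].

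Apart from textbook facts, we use only the two inequalities on the reach stated in Section 2.2. No result of [1] is used. Theorem 1 of [1], on inconsistency when the reach is not bounded below, is a separate statement that we do not treat.

## 2. $\mathcal C^k$ Models for Submanifolds

### 2.1. Notation

Fix $1\le d<D$ and $k\ge2$. Submanifolds are $d$-dimensional, compact, connected, without boundary and at least $\mathcal C^2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a linear or multilinear map, and $\mathcal B(x,r)$ for a closed ball. The unit ball of $\mathbb R^d$ has volume $\omega_d$, and $d_H$ is the Hausdorff distance.

For $y\in M$, $\pi_y$ is the orthogonal projector onto $T_yM$ and $II_y^M$ is the second fundamental form. For a tensor $T$ and a projector $\pi$, the tensor $T\circ\pi$ is obtained by applying $\pi$ to every argument. The angle between two $d$-dimensional subspaces with projectors $\pi,\pi'$ is [10, Section 2.6]

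$$
\angle=\|\pi-\pi'\|=\|(I-\pi')\pi\|.
$$

### 2.2. Reach and Regularity of Submanifolds

The reach $\tau_M$ is the largest $r$ such that every point $x$ at distance less than $r$ from $M$ has a unique nearest point $\pi_M(x)$ in $M$. We use two published facts.

**(R1)** [8, Theorem 4.18]. We have $\tau_M\ge\tau$ if and only if $|(I-\pi_p)(q-p)|\le|q-p|^2/(2\tau)$ for all $p,q\in M$.

**(R2)** [5, Corollary 3]. The largest principal angle $\theta$ between $T_pM$ and $T_qM$ satisfies $\sin(\theta/2)\le|p-q|/(2\tau_M)$. In particular, $\|\pi_p-\pi_q\|=\sin\theta\le|p-q|/\tau_M$.

The next two definitions are those of [1], where $\tau$ is called $\tau_{min}$.

**Definition 1.** Let $\tau>0$ and $\mathbf L=(L_\perp,L_3,\dots,L_k)$. The class $\mathcal C^k_{\tau,\mathbf L}$ consists of the submanifolds $M$ with $\tau_M\ge\tau$ that, if $k\ge3$, also satisfy the following condition. For each $p\in M$ there is a one-to-one $\mathcal C^k$ map $\Psi_p(v)=p+v+\mathbf N_p(v)$ from $\{v\in T_pM:|v|\le1/(4L_\perp)\}$ into $M$, with

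$$
\mathbf N_p(0)=0,\qquad d_0\mathbf N_p=0,\qquad\|d_v^2\mathbf N_p\|\le L_\perp,\qquad\|d^i_v\mathbf N_p\|\le L_i\quad(3\le i\le k).
$$

**Definition 2.** Let $0\le\sigma<\tau$ and $0<f_{min}\le f_{max}$. In the model $\mathcal P^k(\sigma)$ one observes $X=Y+Z$, where

- $Y$ has a density with values in $[f_{min},f_{max}]$ with respect to the volume measure of some $M\in\mathcal C^k_{\tau,\mathbf L}$;
- $Z\perp T_YM$, $|Z|\le\sigma$ and $\mathbb E(Z\mid Y)=0$.

The sample consists of independent copies $X_i=Y_i+Z_i$, $1\le i\le n$. Since $\sigma<\tau$, (R1) gives $Y_i=\pi_M(X_i)$.

The letter $C$ denotes constants depending only on $d,k,\tau,\mathbf L$, and $C'$ denotes constants that may also depend on $f_{min},f_{max}$. We set $\kappa=\sqrt{f_{max}/f_{min}}$ and $h_0=(\tau\wedge L_\perp^{-1})/8$, with $h_0=\tau/8$ if $k=2$.

## 3. Main Results

Given an orthogonal projector $\pi$ of rank $d$ and symmetric $i$-linear maps $T_i:(\mathbb R^D)^i\to\mathbb R^D$, put

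$$
Q(w)=w+\sum_{i=2}^{k-1}T_i(w^{\otimes i}),\qquad F(x)=x-Q(\pi x).\tag{1}
$$

The estimator of [1] at $X_j$ is any minimizer $(\hat\pi_j,\hat T_{2,j},\dots,\hat T_{k-1,j})$ of

$$
\sum_{i\,:\,|X_i-X_j|\le h}|F(X_i-X_j)|^2\qquad\text{subject to }\|T_2\|,\dots,\|T_{k-1}\|\le t.\tag{2}
$$

The term $i=j$ vanishes. We write $\hat Q_j,\hat F_j$ for the corresponding maps (1), and $\hat T_j$ for the range of $\hat\pi_j$.

The upper bounds hold for every distribution in $\mathcal P^k(\sigma)$ under the conditions

$$
n\ge2,\qquad\Big(K\frac{\log n}{f_{min}\,n}\Big)^{1/d}\le h\le h_0,\qquad t\ge t_0.\tag{U}
$$

Here $K$ depends only on $d,k$, and $t_0\le C$ bounds the Taylor tensors of Lemma 2. The bandwidth of [1], given by $h^d=C_{d,k}f_{max}^2\log n/(f_{min}^3(n-1))$ with $C_{d,k}$ large, satisfies the lower bound in (U). For that bandwidth, the choice $t=1/h$ is allowed once $n$ is large.

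The lower bounds hold for every $n\ge1$ under the condition of [1]:

$$
\tau L_\perp,\ \tau^2L_3,\ \dots,\ \tau^{k-1}L_k,\ (\tau^df_{min})^{-1},\ \tau^df_{max}\ \text{ exceed a constant depending only on }d,k.\tag{L}
$$

They are stated in terms of

$$
\delta_n=n^{-1/d}\vee\Big(\frac{\sigma}{\tau n}\Big)^{1/(d+k)}.
$$

Replacing $n$ by $n-1$, as in [1], only changes the constants. All infima below are over estimators based on $X_1,\dots,X_n$.

### 3.1. Tangent Spaces

**Theorem 1.** *Assume (U). With probability at least $1-n^{-1-k/d}$,*

$$
\max_j\angle(T_{Y_j}M,\hat T_j)\le C\kappa\,(h^{k-1}\vee\sigma h^{-1})(1+th).
$$

*If $t=1/h$, the left-hand side has expectation at most $C'(h^{k-1}\vee\sigma h^{-1})$.*

**Theorem 2.** *Assume (L). Then*

$$
\inf_{\hat T}\sup_{\mathcal P^k(\sigma)}\mathbb E\,\angle(T_{Y_1}M,\hat T)\ge c_{d,k}\,\delta_n^{k-1}.
$$

### 3.2. Curvature

**Theorem 3.** *Assume (U), $k\ge3$ and $t=1/h$. With probability at least $1-n^{-1-k/d}$,*

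$$
\max_j\big\|II^M_{Y_j}\circ\pi_{Y_j}-2\,\hat T_{2,j}\circ\hat\pi_j\big\|\le C\kappa\,(h^{k-2}\vee\sigma h^{-2}).
$$

*The left-hand side has expectation at most $C'(h^{k-2}\vee\sigma h^{-2})$.*

The factor $2$ corrects a normalization in [1]: the quadratic Taylor coefficient of $M$ over its tangent space is $II/2$, not $II$.

**Theorem 4.** *Assume (L). Then, for every $k\ge2$,*

$$
\inf_{\widehat{II}}\sup_{\mathcal P^k(\sigma)}\mathbb E\,\big\|II^M_{Y_1}\circ\pi_{Y_1}-\widehat{II}\big\|\ge c_{d,k}\,\tau^{-1}\delta_n^{k-2}.
$$

### 3.3. Support Estimation

As in [1], let

$$
\hat M=\bigcup_{j=1}^n\big\{X_j+\hat Q_j(w):w\in\hat T_j,\ |w|\le7h/8\big\}.
$$

**Theorem 5.** *Assume (U) and $t=1/h$. With probability at least $1-n^{-1-k/d}$,*

$$
d_H(M,\hat M)\le C\kappa\,(h^k\vee\sigma).
$$

*The left-hand side has expectation at most $C'(h^k\vee\sigma)$.*

**Theorem 6.** *Assume (L). Then*

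$$
\inf_{\hat M}\sup_{\mathcal P^k(\sigma)}\mathbb E\,d_H(M,\hat M)\ge c_{d,k}\,\tau\,\delta_n^{k}.
$$

## 4. Conclusion, Prospects

In the proof of the upper bounds, randomness enters only through the counts of Lemma 4, and the noise only through $|Z_i|\le\sigma$. These bounds therefore hold for any design with such counts and for adversarial noise of size $\sigma$. The proof also allows smaller bandwidths than [1], since $f_{max}$ does not appear in (U).

The noisy hypotheses of [1] are uniform distributions on tubes. Given $Y$, such a distribution is weighted by the Jacobian of the normal map, so it need not be centered. The noise of Section 5.2 is exactly centered, and it lives in $\mathbb R^{d+1}$, so $D$ cannot affect the constants.

For $\sigma\gg n^{-k/d}$ the upper and lower bounds still differ by a power, as they do in [1]. We do not address that gap.

## 5. Proofs

### 5.1. Upper Bounds

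Throughout this subsection, $M\in\mathcal C^k_{\tau,\mathbf L}$ and (U) holds.

#### 5.1.1. Preliminary Results on Polynomial Expansions

**Lemma 1.** *Let $y\in M$.*

*(i) Every $u\in T_yM$ with $|u|\le\tau/8$ equals $\pi_y(q-y)$ for some $q\in M$ with $|q-y|\le2|u|$.*

*(ii) For $r\le\tau/4$, the volume of $M\cap\mathcal B(y,r)$ lies between $\omega_d(r/2)^d$ and $\omega_d(2r)^d$.*

*Proof.* Let $0<r\le\tau/4$, $W=M\cap\mathcal B(y,r)$ and $\varphi(q)=\pi_y(q-y)$. For $p,q\in W$, (R1) and (R2) give

$$
|(I-\pi_y)(q-p)|\le\Big(\frac{|q-p|}{2\tau}+\|\pi_p-\pi_y\|\Big)|q-p|\le\frac{|q-p|}2.
$$

Hence $|q-p|/2\le|\varphi(q)-\varphi(p)|\le|q-p|$.

Let $O$ be the open ball of radius $r/2$ around $0$ in $T_yM$. The set $\varphi(W)\cap O$ contains $0$, and it is closed in $O$ by compactness. It is also open. Indeed, a preimage $q\in W$ of one of its points has $|q-y|<r$, and $\varphi|_M$ is a local diffeomorphism at $q$ because $\|\pi_q-\pi_y\|<1$.

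So $\varphi(W)$ contains $\overline O$. Taking $r=2|u|$ gives (i), and the two Lipschitz bounds give (ii). ∎

**Lemma 2.** *For each $y\in M$ there are symmetric tensors $T_i^*=T_i^*\circ\pi_y$, $2\le i\le k-1$, of norm at most $t_0\le C$, such that the maps $Q^*,F^*$ given by (1) for $(\pi_y,T_2^*,\dots,T_{k-1}^*)$ satisfy*

$$
|F^*(q-y)|\le C|q-y|^k\qquad\text{for all }q\in M.
$$

*If $k\ge3$, then $T_2^*=\frac12II_y^M\circ\pi_y$.*

*Proof.* For $k=2$ this is (R1). Let $k\ge3$, translate so that $y=0$, and write $\pi=\pi_y$, $\Psi=\Psi_y$. Let $\Gamma$ be the Taylor polynomial of degree $k-1$ of $\Psi$ at $0$.

We cancel one degree at a time. Put $F_1(x)=x-\pi x$, so that $F_1\circ\Gamma$ has no term of degree at most $1$. Suppose that $F_{i-1}\circ\Gamma$ has no term of degree less than $i$. Write its term of degree $i$ as $T_i^*(v^{\otimes i})$, extend $T_i^*$ to $\mathbb R^D$ through $\pi$, and put

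$$
F_i(x)=F_{i-1}(x)-T_i^*\big((\pi x)^{\otimes i}\big).
$$

Since $\pi\Gamma(v)$ equals $v$ plus terms of higher degree, $F_i\circ\Gamma$ has no term of degree at most $i$. Set $F^*=F_{k-1}$. The first step gives $T_2^*=\frac12(I-\pi)d_0^2\Psi=\frac12II^M_y$ on $T_yM$.

The $T_i^*$ and the coefficients of $F^*\circ\Gamma$ are built from $\pi$ and the $d_0^l\Psi$ by sums, compositions and symmetrizations whose number depends only on $k$. Their norms are therefore at most $C$. Since $|\Psi(v)-\Gamma(v)|\le C|v|^k$, we get $|F^*(\Psi(v))|\le C|v|^k$ for $|v|\le1/(4L_\perp)$.

If $|q|\ge h_0/2$, the claimed bound follows from $\|T_i^*\|\le C$ alone. Otherwise, let $v$ minimize $|\Psi(v)-q|$ over $|v|\le1/(4L_\perp)$. Then $|\Psi(v)-q|\le|q|$, so $\frac78|v|\le|\Psi(v)|\le2|q|$, and $v$ is an interior point. The map $d_v\Psi$ is injective, because $\|d_v\mathbf N_y\|\le1/4$. Hence $q-\Psi(v)$ is normal to $M$ at $\Psi(v)$, and (R1) gives

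$$
|q-\Psi(v)|\le|q-\Psi(v)|^2/(2\tau).
$$

As $|q-\Psi(v)|<2\tau$, this forces $q=\Psi(v)$. Since $|v|\le3|q|$, the bound follows. ∎

**Lemma 3.** *There is $A\ge2$, depending only on $d,k$, such that every polynomial $S:\mathbb R^d\to\mathbb R^D$ of degree at most $(k-1)^2$ satisfies*

$$
h^i\|d_u^iS\|\le A\max_{|v|\le h/8}|S(v)|\qquad(|u|\le2h,\ i=0,1,2).
$$

*Proof.* Rescale to $h=1$. For real-valued $S$, this is the equivalence of norms on a finite-dimensional space. Apply that case to $\langle S,e\rangle$ for each unit vector $e\in\mathbb R^D$. ∎

We put $\rho=1/(2A)\le1/4$, and

$$
N_-=\tfrac12nf_{min}\,\omega_d(\rho h/8)^d,\qquad N_+=2nf_{max}\,\omega_d(4h)^d.
$$

Thus $N_+/N_-\le C\kappa^2$. We choose $K$ in (U) so large that $N_-\ge4(3+k/d)\log n$.

**Lemma 4.** *With probability at least $1-n^{-1-k/d}$, the following event $\mathcal A$ holds: for every $q\in M$, the ball $\mathcal B(q,\rho h)$ contains at least $N_-$ of the $Y_i$, and $\mathcal B(q,3h/2)$ contains at most $N_+$ of them. Moreover, $\operatorname{diam}M\le nh$.*

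*Proof.* Take a maximal subset $\mathcal N\subset M$ with mutual distances greater than $\rho h/2$. The balls $\mathcal B(p,\rho h/4)$, $p\in\mathcal N$, are disjoint. By Lemma 1(ii), each has probability at least $2N_-/n$, so $\mathcal N$ has at most $n$ points. Likewise, each $\mathcal B(p,2h)$ has probability at most $N_+/(2n)$.

By Chernoff's bounds, a binomial variable with mean at least $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. One with mean at most $\mu$ is above $2\mu$ with probability at most $e^{-\mu/3}$. So, outside an event of probability $2ne^{-N_-/4}\le n^{-1-k/d}$, each of the small balls contains at least $N_-$ points and each of the large balls at most $N_+$.

Every $q\in M$ is within $\rho h/2$ of some $p\in\mathcal N$. Then $\mathcal B(p,\rho h/4)\subset\mathcal B(q,\rho h)$ and $\mathcal B(q,3h/2)\subset\mathcal B(p,2h)$, which gives $\mathcal A$. Finally, $M$ is connected and covered by at most $n$ balls of diameter at most $h$. ∎

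From here to the end of Section 5.1.4, we assume that $\mathcal A$ holds and that $\sigma\le h/4$. The argument is deterministic. Fix $j$, write $y=Y_j$ and $\pi=\pi_y$, and drop the index $j$ from the estimator. Set

$$
\eta=(h^k\vee\sigma)(1+th),\qquad S=\hat F\circ Q^*:\ T_yM\to\mathbb R^D.
$$

The map $S$ is a polynomial of degree at most $(k-1)^2$.

**Proposition 1.** *We have $\|d_0S\|\le C\kappa\eta/h$ and $\|d_0^2S\|\le C\kappa\eta/h^2$. Moreover, $|\hat F(q-X_j)|\le C\kappa\eta$ for all $q\in M\cap\mathcal B(y,2h)$.*

*Proof.* The tensors of $\hat F$ and $F^*$ have norm at most $t$, so both maps are $C(1+th)$-Lipschitz on $\mathcal B(0,Ch)$. Let $q\in M\cap\mathcal B(y,2h)$, and let $x$ be within $2\sigma$ of $q-y$. By Lemma 2, $q-y$ is within $Ch^k$ of $Q^*(\pi(q-y))$. Therefore

$$
|F^*(x)|\le C\eta,\qquad|\hat F(x)-S(\pi(q-y))|\le C\eta.\tag{3}
$$

Let $J=\{i:|X_i-X_j|\le h\}$. For $i\in J$ we have $|Y_i-y|\le3h/2$. So $J$ has at most $N_+$ elements, and (3) applies to $q=Y_i$ and $x=X_i-X_j$. Since $F^*$ is a competitor in (2),

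$$
\sum_{i\in J}|\hat F(X_i-X_j)|^2\le\sum_{i\in J}|F^*(X_i-X_j)|^2\le CN_+\eta^2.\tag{4}
$$

Let $m=|S(u_0)|$ be the maximum of $|S(u)|$ over $|u|\le h/8$. By Lemma 1(i), $u_0=\pi(q_0-y)$ for some $q_0\in M\cap\mathcal B(y,h/4)$. Consider the indices $i$ with $|Y_i-q_0|\le\rho h$; there are at least $N_-$ of them. Each has $|Y_i-y|\le h/2$, hence belongs to $J$. Each also has $|\pi(Y_i-y)-u_0|\le\rho h$, so Lemma 3 gives

$$
|S(\pi(Y_i-y))|\ge m-A\rho m=m/2.
$$

With (3) and (4), this yields

$$
N_-\,(m/2-C\eta)_+^2\le CN_+\eta^2.
$$

Thus $m\le C\kappa\eta$. Lemma 3 now gives the first two claims, and also $|S(u)|\le C\kappa\eta$ for $|u|\le2h$. The last claim follows from (3) with $x=q-X_j$. ∎

#### 5.1.2. Upper Bound for Tangent Space Estimation

By (1),

$$
S(u)=(I-\hat\pi)Q^*(u)-\sum_{i=2}^{k-1}\hat T_i\big((\hat\pi Q^*(u))^{\otimes i}\big).\tag{5}
$$

The linear term is $(I-\hat\pi)u$. Proposition 1 therefore gives the first bound of Theorem 1:

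$$
\theta:=\|\pi-\hat\pi\|=\|(I-\hat\pi)\pi\|=\|d_0S\|\le C\kappa\eta/h.\tag{6}
$$

#### 5.1.3. Upper Bound for Curvature Estimation

Let $t=1/h$ and $G=\hat T_2\circ\hat\pi$. The quadratic term of (5) shows that $\frac12d_0^2S=(I-\hat\pi)T_2^*-G$ on $T_yM\times T_yM$. Since $\pi T_2^*=0$ and $G\circ\hat\pi=G$,

$$
T_2^*-G=\tfrac12\,d_0^2S\circ\pi+(\hat\pi-\pi)T_2^*+(G\circ\pi-G\circ\hat\pi).
$$

The three terms have norms at most $C\kappa\eta/h^2$, $t\theta$ and $2t\theta$. By (6), $\|T_2^*-G\|\le C\kappa\eta/h^2$. As $2T_2^*=II_y^M\circ\pi$, this is the first bound of Theorem 3.

#### 5.1.4. Upper Bound for Manifold Estimation

Let $t=1/h$. By (1) and Proposition 1,

$$
\big|q-X_j-\hat Q(\hat\pi(q-X_j))\big|\le C\kappa\eta\qquad\text{for }q\in M\cap\mathcal B(Y_j,2h).\tag{7}
$$

Given $q\in M$, the event $\mathcal A$ provides $j$ with $|q-Y_j|\le h/4$. Then $|\hat\pi(q-X_j)|\le h/2$, so (7) shows that $q$ is within $C\kappa\eta$ of $\hat M$.

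Conversely, fix $j$ and $w\in\hat T_j$ with $|w|\le7h/8$. By Lemma 1(i), there is $q\in M\cap\mathcal B(y,2h)$ with $\pi(q-y-w)=0$. Then

$$
\hat\pi(q-y)-w=(\hat\pi-\pi)(q-y-w),
$$

so $|\hat\pi(q-X_j)-w|\le3h\theta+\sigma\le C\kappa\eta$. The map $\hat Q$ is $C$-Lipschitz on $\mathcal B(0,3h)$. By (7), $X_j+\hat Q(w)$ is therefore within $C\kappa\eta$ of $q$. This proves the first bound of Theorem 5.

#### 5.1.5. Large Noise and Expectations

The angle is always at most $1$. When $t=1/h$, the curvature loss is always at most $4/h$. In that case $\hat M$ also contains the $X_j$ and lies within distance $Ch$ of them, so $d_H(M,\hat M)\le Ch+\sigma$ on $\mathcal A$. If $\sigma>h/4$, these crude bounds already imply the stated ones on $\mathcal A$.

For the expectations, (U) gives $n^{-1/d}\le C'h$. Since $\operatorname{diam}M\le nh$, all three losses are always at most $C'n$. The complement of $\mathcal A$ therefore contributes at most $C'n^{-k/d}\le C'h^k$. This completes the proofs of Theorems 1, 3 and 5. ∎

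### 5.2. Minimax Lower Bounds

Dilation by $1/\tau$ turns the parameters of the model into the quantities in (L), and $\sigma$ into $\sigma/\tau$. It preserves angles, multiplies curvature by $\tau$ and divides distances by $\tau$. We may thus assume that $\tau=1$. From now on, constants depend only on $d$ and $k$.

#### 5.2.1. Construction of the Hypotheses

Fix a smooth hypersurface $M_0\subset\mathbb R^{d+1}\subset\mathbb R^D$ with reach at least $2$ and

$$
M_0\cap(-3,3)^{d+1}=(-3,3)^d\times\{0\}.
$$

A large dilate of the boundary of a smooth convex body with a flat face will do. Let $V\ge2$ be its volume.

Put $\delta=1/\lceil1/\delta_n\rceil\in[\delta_n/2,\delta_n]$, and partition $[0,1)^d$ into cubic *cells* of side $\delta$. In the cell with center $\zeta$, a point $u$ has local coordinate $w=(u-\zeta)/\delta$. The *core* of the cell is $\{|w|_\infty\le1/4\}$ and its *plateau* is $\{|w|_\infty\le1/3\}$. Fix a smooth function $\chi$ equal to $1$ on $[-\frac13,\frac13]^d$ and to $0$ outside $[-\frac25,\frac25]^d$.

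Let $s\in\{1,2\}$, and let $\varepsilon\in(0,1]$ be a small constant. For a family $\xi=(a_\zeta,b_\zeta)_\zeta$ of points of $[-1,1]^2$, define

$$
g_\xi(u)=\varepsilon\delta^k\,\chi(w)\,(a_\zeta+b_\zeta w_1^s)\qquad\text{on the cell }\zeta,
$$

and $g_\xi=0$ outside the cells. Then

$$
\|d^ig_\xi\|\le C\varepsilon\delta^{k-i}\qquad(0\le i\le k).\tag{8}
$$

In particular, for small $\varepsilon$, we have $|g_\xi|\le\delta^k/4$ and $|\nabla g_\xi|\le1$. Let $M_\xi$ be $M_0$ with the piece $[0,1)^d\times\{0\}$ replaced by the graph of $g_\xi$.

We next define a distribution near $M_\xi$, writing $g=g_\xi$. A map $H$ of $\mathbb R^d$ and a number $\alpha$ are chosen according to the noise level.

- *Small noise*, $\sigma<n^{-k/d}$. Take $H(u)=u$ and $\alpha=1$.
- *Large noise*, $\sigma\ge n^{-k/d}$. Take $H(u)=u+g(u)\nabla g(u)$ and $\alpha=\delta^k/(2\sigma)$. Here $\delta_n^k\le\sigma$, so $\alpha\le1/2$.

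In both cases, the definition of $\delta_n$ gives

$$
n\alpha\delta^d\le1.\tag{9}
$$

By (8), for small $\varepsilon$, $H$ is a diffeomorphism of $\mathbb R^d$ with $\|dH-I\|\le C\varepsilon^2$ and $|H(u)-u|\le\delta/20$. It moves only points with $|w|_\infty\le2/5$. Hence it maps each cell $\zeta$ onto itself, in a way that depends only on $(a_\zeta,b_\zeta)$. Also, $H^{-1}$ maps the core into the interior of the plateau.

Let $U$ be uniform on $M_0$, and let $B$ be an independent Bernoulli variable with mean $\alpha$. If $U=(x,0)$ with $x\in[0,1)^d$, put $Y=(u,g(u))$ with $u=H^{-1}(x)$. Otherwise put $Y=U$. Finally, let

$$
Z=\Big(1-\frac B\alpha\Big)(U-Y),\qquad X=Y+Z.\tag{10}
$$

With small noise, $Z=0$. In both cases, $B=0$ implies $X=U$, whatever $\xi$ is.

**Lemma 5.** *If $\varepsilon$ is small and (L) holds, then (10) defines an element of $\mathcal P^k(\sigma)$ with submanifold $M_\xi$, for every $\xi$.*

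*Proof. The submanifold.* Fix a smooth $\psi$ supported in $[-1,1]$ with $\psi(0)=1$. Then $M_\xi=\Phi(M_0)$, where $\Phi(x,z)=(x,z+\psi(z)g(x))$. By (8), the derivatives of $\Phi-\mathrm{id}$ up to order $k$ are at most $\gamma=C\varepsilon$, and we may assume $\gamma\le1/10$.

We bound the reach as in [8, Theorem 4.19]. For $p,q\in M_0$, Taylor's formula and (R1) show that the distance from $\Phi(q)-\Phi(p)$ to $T_{\Phi(p)}M_\xi$ is at most

$$
(1+\gamma)\frac{|q-p|^2}4+\gamma\frac{|q-p|^2}2\le\frac{1+3\gamma}{4(1-\gamma)^2}|\Phi(q)-\Phi(p)|^2\le\frac{|\Phi(q)-\Phi(p)|^2}2.
$$

By (R1) again, $M_\xi$ has reach at least $1$.

By compactness, the graph parametrizations $\Psi_p$ of $M_0$ over its tangent spaces have a common radius and uniformly bounded derivatives up to order $k$. The maps $\Phi\circ\Psi_p\circ(d_p\Phi|_{T_pM_0})^{-1}$ are defined on half that radius and have the form required in Definition 1. By the chain rule, their derivatives up to order $k$ are at most $C$. Hence $M_\xi\in\mathcal C^k_{1,\mathbf L}$ under (L).

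*The density.* The density of $Y$ is $\det d_uH\big/\big(V\sqrt{1+|\nabla g(u)|^2}\big)$ on the graph, and $1/V$ elsewhere. For small $\varepsilon$ it lies in $[1/(2V),2/V]$, which (L) allows.

*The noise.* Only the large noise case needs checking. Off the graph, $U-Y=0$. On the graph,

$$
U-Y=g(u)\,(\nabla g(u),-1).
$$

This vector is normal to $M_\xi$ at $Y$, and its length is at most $\delta^k/2=\alpha\sigma$. Since $|1-B/\alpha|\le1/\alpha$, we get $|Z|\le\sigma$. Since $1-B/\alpha$ is centered and independent of $(U,Y)$, we get $\mathbb E(Z\mid Y)=0$. ∎

#### 5.2.2. The Coupling

Draw the pairs $(a_\zeta,b_\zeta)$ independently and uniformly in $[-1,1]^2$. Independently, draw $n$ independent copies $(U_i,B_i)$ of $(U,B)$. We identify $\mathbb R^d\times\{0\}$ with $\mathbb R^d$.

We define a second parameter $\xi'$. Suppose that $U_1$ lies in the cell $\zeta$, with local coordinate $\bar w$. Replace $(a,b)=(a_\zeta,b_\zeta)$ by

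$$
R(a,b)=(a+2b\,\bar w_1^{\,s},\,-b),
$$

provided that this point lies in $[-1,1]^2$, and leave the other cells unchanged. In all other cases, set $\xi'=\xi$.

The map $R$ is an area-preserving linear involution, so it maps the set $[-1,1]^2\cap R^{-1}([-1,1]^2)$ onto itself. Hence, given $(U_i,B_i)_{i\le n}$, the parameter $\xi'$ is again uniform. In other words,

$$
\big(\xi',(U_i,B_i)_{i\le n}\big)\quad\text{and}\quad\big(\xi,(U_i,B_i)_{i\le n}\big)\quad\text{have the same law.}\tag{11}
$$

Moreover, $R$ preserves $a+b\bar w_1^{\,s}$, so $g_{\xi'}(U_1)=g_\xi(U_1)$ when $U_1$ lies in a cell.

Let $(X_i,Y_i)$ and $(X_i',Y_i')$ be obtained from the same $(U_i,B_i)$ by the construction (10), with parameters $\xi$ and $\xi'$ respectively. Let $E$ be the event that

1. $U_1$ lies in the core of some cell $\zeta$;
2. $|a_\zeta|\le1/2$ and $b_\zeta\ge1/2$;
3. no $i\ge2$ has both $B_i=1$ and $U_i$ in the cell $\zeta$;
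4. $B_1=0$, if the noise is large.

**Lemma 6.** *We have $\mathbb P(E)\ge2^{-d-5}/V$. On $E$, we have $X_i=X_i'$ for all $i$, $b'_\zeta=-b_\zeta$, and both $Y_1$ and $Y_1'$ lie over the interior of the plateau of $\zeta$.*

*Proof.* Condition 1 has probability $2^{-d}/V$. Given $U_1$, the other conditions are independent. Their probabilities are $1/8$, at least $1-n\alpha\delta^d/V\ge1/2$ by (9), and at least $1/2$.

On $E$ we have $|a+2b\bar w_1^{\,s}|\le1$, so $R$ is applied and $b'_\zeta=-b_\zeta$. If $U_i$ is outside the cell $\zeta$, then $X_i$ does not depend on $(a_\zeta,b_\zeta)$. If $B_i=0$, then $X_i=U_i=X_i'$. The only remaining case is $i=1$ with small noise, where

$$
X_1=(U_1,g_\xi(U_1))=(U_1,g_{\xi'}(U_1))=X_1'.
$$

The last claim holds because $H^{-1}$ maps the core into the interior of the plateau. ∎

Let $\vartheta=\vartheta(M_\xi,Y_1)$ be one of the three targets, let $\vartheta'=\vartheta(M_{\xi'},Y_1')$, and let $\ell$ be the corresponding distance. Suppose that $\ell(\vartheta,\vartheta')\ge\Delta$ on $E$. On $E$, any estimator $\hat\vartheta$ takes the same value on the two samples. By Lemma 5, (11) and the triangle inequality,

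$$
2\sup_{\mathcal P^k(\sigma)}\mathbb E\,\ell(\vartheta,\hat\vartheta)\ \ge\ \mathbb E\Big[\ell\big(\vartheta,\hat\vartheta(X_{1:n})\big)+\ell\big(\vartheta',\hat\vartheta(X'_{1:n})\big)\Big]\ \ge\ \Delta\,\mathbb P(E).\tag{12}
$$

It remains to find $\Delta$ for each target.

#### 5.2.3. Lower Bound for Manifold Estimation

Take $s=1$. On $E$, over the plateau of $\zeta$,

$$
g_\xi-g_{\xi'}=2\varepsilon\delta^kb_\zeta\,(w_1-\bar w_1).
$$

At a point with $w_1=1/3$ or $w_1=-1/3$, this gap is at least $\varepsilon\delta^k/3$ in absolute value. Since $g_{\xi'}$ is $1$-Lipschitz, the corresponding point of $M_\xi$ is at distance at least $\varepsilon\delta^k/6$ from the graph of $g_{\xi'}$ over $(-3,3)^d$. The rest of $M_{\xi'}$ is at distance at least $2$. So (12) applies to $d_H$ with $\Delta=\varepsilon\delta^k/6$, which proves Theorem 6. ∎

#### 5.2.4. Lower Bounds for Tangent Space and Curvature Estimation

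Over a plateau, $g$ depends only on $u_1$. Write $\dot g,\ddot g$ for its derivatives in $u_1$, and $e=e_{d+1}$. At a point $y$ of this part of the graph, the tangent space is spanned by $e_1+\dot ge,e_2,\dots,e_d$. Thus

$$
\pi_ye_1=\frac{e_1+\dot ge}{1+\dot g^2},\qquad II_y(e_1+\dot ge,\,e_1+\dot ge)=\ddot g\,(I-\pi_y)e,
$$

and consequently

$$
\langle\pi_ye_1,e\rangle=\frac{\dot g}{1+\dot g^2},\qquad\big\langle II_y(\pi_ye_1,\pi_ye_1),e\big\rangle=\frac{\ddot g}{(1+\dot g^2)^3}.\tag{13}
$$

Recall that $|\dot g|\le1$, and that $b_\zeta=-b'_\zeta\ge1/2$ on $E$.

For $s=1$, we have $\dot g=\varepsilon\delta^{k-1}b_\zeta$ on the whole plateau. On $E$, the first quantity in (13) is at least $\varepsilon\delta^{k-1}/4$ for $(M_\xi,Y_1)$, and at most $-\varepsilon\delta^{k-1}/4$ for $(M_{\xi'},Y_1')$. So (12) applies to the angle with $\Delta=\varepsilon\delta^{k-1}/2$, which proves Theorem 2.

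For $s=2$, we have $\ddot g=2\varepsilon\delta^{k-2}b_\zeta$ on the whole plateau. On $E$, the second quantity in (13) is at least $\varepsilon\delta^{k-2}/8$ for $(M_\xi,Y_1)$, and at most $-\varepsilon\delta^{k-2}/8$ for $(M_{\xi'},Y_1')$. So (12) applies to the curvature loss with $\Delta=\varepsilon\delta^{k-2}/4$, which proves Theorem 4. ∎

## References

[1] E. Aamari and C. Levrard (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. *Ann. Statist.* **47**, 177–204. arXiv:1705.00989.

[2] E. Aamari, C. Berenfeld and C. Levrard (2022). Optimal reach estimation and metric learning. arXiv:2207.06074.

[3] Y. Aizenbud and B. Sober (2021). Non-parametric estimation of manifolds from noisy data. arXiv:2105.04754.

[4] I. Azangulov, G. Deligiannidis and J. Rousseau (2024). Convergence of diffusion models under the manifold hypothesis in high-dimensions. arXiv:2409.18804.

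[5] J.-D. Boissonnat, A. Lieutier and M. Wintraecken (2019). The reach, metric distortion, geodesic convexity and the variation of tangent spaces. *J. Appl. Comput. Topol.* **3**, 29–58.

[6] F. Cazals and M. Pouget (2005). Estimating differential quantities using polynomial fitting of osculating jets. *Comput. Aided Geom. Design* **22**, 121–146.

[7] V. Divol (2021). Measure estimation on manifolds: an optimal transport approach. arXiv:2102.07595.

[8] H. Federer (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93**, 418–491.

[9] C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman (2012). Manifold estimation and singular deconvolution under Hausdorff loss. *Ann. Statist.* **40**, 941–963.

[10] G. H. Golub and C. F. Van Loan (1996). *Matrix Computations*, 3rd ed. Johns Hopkins University Press.

[11] K. Jetter, J. Stöckler and J. D. Ward (1999). Error estimates for scattered data interpolation on spheres. *Math. Comp.* **68**, 733–747.

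[12] A. K. H. Kim and H. H. Zhou (2015). Tight minimax rates for manifold estimation under Hausdorff loss. *Electron. J. Stat.* **9**, 1562–1582.

[13] R. Tang and Y. Yang (2025). Minimax optimal rates for regression on manifolds and distributions. arXiv:2506.07504.

[14] S. Tapiro-Moshe, Y. Aizenbud and B. Sober (2026). Moving least squares without quasi-uniformity: a stochastic approach. arXiv:2601.13782.

[15] H. Wendland (2005). *Scattered Data Approximation*. Cambridge University Press.

[16] B. Yu (1997). Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, 423–435. Springer.
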